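# Fractional Exclusion Statistics for the Multicomponent Sutherland Model with Spin-Orbit Coupling and Zeeman Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the multicomponent Sutherland model remains thermodynamically equivalent to an ideal gas with fractional exclusion statistics when its conserved spin currents and its spins are coupled to arbitrary uniform sources. These sources are a spin-orbit coupling and a Zeeman field, and they need not commute. The result holds for every temperature, every repulsion $\lambda>0$, and any numbers of bosonic and fermionic components. The statistical parameters are unchanged. The Zeeman field in the one-particle energies is replaced by a dressed field, which is determined uniquely by one matrix differential equation. For spin 1/2 this equation reduces to a gap equation. For fermions at zero temperature with the chemical potential at the band crossing, the gap is proportional to the power $1+\lambda$ of a weak transverse field.

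## 1. Introduction

In Haldane's fractional exclusion statistics (FES), each added particle reduces the number of available states by a fixed amount, which may be fractional [1]. Wu obtained the thermodynamics of ideal gases with this counting rule [2]. For particles with internal states, the standard microscopic example is the multicomponent Sutherland model (MSM), whose thermodynamics goes back to Sutherland and Shastry [3]. Kato and Kuramoto showed that this thermodynamics is that of an ideal FES gas, and identified the statistical parameters [4]. Related lattice models were treated in refs. [5, 6].

In these works the sources couple only to the energy and to the numbers of particles in each component. The MSM has more conserved quantities. Its spin currents commute with the Hamiltonian, and together with the total spin they generate a Yangian [7], whose action on the eigenspaces is known [8]. The work closest to ours is that of Ferrando, Lamers, Levkovich-Maslyuk and Serban [9]. For spin 1/2 and finite size, they diagonalized by Bethe ansatz a commuting family that contains one component of the current.

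A magnetic field transverse to that component does not commute with the family, and we know of no result on the thermodynamics in its presence. This is the situation of a wire with spin-orbit coupling in a transverse field, where interactions renormalize the gap [10]. It is also an ensemble with noncommuting charges [11]. We therefore ask: *does the FES description survive when the sources do not commute?*

In this paper we show that it does, and we obtain the thermodynamic potential for arbitrary sources. The equivalence of ref. [4] is the case of zero spin-orbit coupling, for which we thereby also prove the thermodynamic limit.

We do not diagonalize the Hamiltonian. We add particles in order of rapidity and compare the partition function with the solution of a Hamilton–Jacobi equation. The use of such equations is borrowed from the theory of mean-field spin systems [12]. The characteristics turn out to be isospectral flows of Manakov's type [13].

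Section 2 puts the ideal FES gas in matrix form, and section 3 reduces the model to finite-dimensional traces. Section 4 establishes the equivalence. Section 5 gives explicit cases, including zero temperature. Three technical steps are proved in the appendices.

## 2. Fractional Exclusion Statistics in Matrix Form

Consider $K_{\rm B}$ bosonic and $K_{\rm F}$ fermionic species with energies $\epsilon_\alpha=p^2/2-y_\alpha$ and statistical parameters

$$
g_{\alpha\beta}=\begin{cases}\lambda+\delta_{\alpha\beta}&\alpha\in{\rm F},\\ \lambda&\alpha\in{\rm B}.\end{cases}\tag{2.1}
$$

The equilibrium state is determined by [2]

$$
(1+w_\alpha)\prod_\beta\Big(\frac{w_\beta}{1+w_\beta}\Big)^{g_{\beta\alpha}}=e^{\epsilon_\alpha/T}.\tag{2.2}
$$

Put $\varphi=T\sum_\alpha\ln(1+w_\alpha^{-1})$. The pressure is $\int\varphi\,dp/2\pi$, the distribution functions are $\rho_\alpha=\partial\varphi/\partial y_\alpha$, and the entropy at rapidity $p$ is

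$$
s=\frac{\partial\varphi}{\partial T}=\sum_\alpha\rho_\alpha\big[(1+w_\alpha)\ln(1+w_\alpha)-w_\alpha\ln w_\alpha\big].\tag{2.3}
$$

The internal space is $W=\mathbb C^{K_{\rm B}}\oplus\mathbb C^{K_{\rm F}}$. All matrices on $W$ are block diagonal with respect to this sum. The Hermitian ones form a real space $\mathfrak h$ with scalar product $x\cdot y={\rm tr}\,xy$, norm $|x|$ and orthonormal basis $e_1,\dots,e_D$. We write $X^{\rm h},X^{\rm a}=(X\pm X^\dagger)/2$.

Let $P_{ij}$ exchange two internal states, with a minus sign for two fermions. Let $W_n\subset W^{\otimes n}$ be the subspace on which all $P_{ij}=1$. A matrix $A$ acts on $W_n$ as $\hat A=\sum_iA_i$, and we set $\chi_n(A)={\rm tr}_{W_n}e^{\hat A/T}$.

With $x_\alpha=e^{-(\epsilon_\alpha+\lambda\varphi)/T}$, equation (2.2) gives $e^{\varphi/T}=\prod_{\rm B}(1-x_\alpha)^{-1}\prod_{\rm F}(1+x_\alpha)$. Expanding the product, we obtain for $A={\rm diag}(y_\alpha)$

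$$
\sum_{n\ge0}\pi_n=1,\qquad \pi_n=\chi_n(A)\,e^{-(np^2/2+\ell_n\varphi)/T},\qquad \ell_n=1+\lambda n.\tag{2.4}
$$

This equation has one real root $\varphi(p,A)>0$ for every $A$ with real eigenvalues. The root continues holomorphically to nearby $(p,A)$. We define the matrix $\rho(p,A)$ by $\delta\varphi={\rm tr}\,\rho\,\delta A$, that is,

$$
{\rm tr}\,\rho X=\frac{\sum_n\pi_n\langle\hat X\rangle_n}{\sum_n\pi_n\ell_n},\qquad \langle\hat X\rangle_n=\frac{{\rm tr}\,e^{\hat A/T}\hat X}{\chi_n(A)}.\tag{2.5}
$$

We shall use three properties.

- The matrix $\rho$ transforms like $A$ under similarity transformations, and commutes with $A$.
- Its eigenvalues satisfy $\rho_\alpha\ge0$ and $\lambda\sum_\alpha\rho_\alpha<1$.
- The function $\varphi$ is symmetric in the $y_\alpha$ of each block. It is also convex in $y$, because $\sum_n\pi_n$ is a sum of exponentials of linear functions of $(y,\varphi)$.

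## 3. Multicomponent Sutherland Model with Spin-Orbit Coupling

We consider particles on a ring of length $L$. The operator $M_{ij}$ exchanges coordinates, and wave functions satisfy $M_{ij}P_{ij}\Psi=\Psi$. For $\theta,h\in\mathfrak h$ and $\lambda>0$ the Hamiltonian is

$$
\mathcal H=-\frac12\sum_i\frac{\partial^2}{\partial x_i^2}+\frac{\pi^2}{L^2}\sum_{i<j}\frac{\lambda(\lambda-M_{ij})}{\sin^2(\pi x_{ij}/L)}-J(\theta)-\sum_ih_i,\tag{3.1}
$$

$$
J(\theta)=\sum_i\theta_i\Big[-{\rm i}\frac{\partial}{\partial x_i}+\frac{{\rm i}\pi\lambda}{L}\sum_{j\ne i}\cot\frac{\pi x_{ij}}{L}\,M_{ij}\Big],\tag{3.2}
$$

where $x_{ij}=x_i-x_j$. The first two terms of (3.1) are the MSM. The operator $J(\theta)$ is its conserved current [7], including the part carried by exchange. The matrix $h$ contains both the Zeeman field and the chemical potentials. We write $\Xi=\sum_N{\rm Tr}\,e^{-\mathcal H/T}$, $\Omega=-T\ln\Xi$ and $a=2\pi/L$.

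As usual, $\mathcal H$ is defined on the functions $\prod_{i<j}|\sin(\pi x_{ij}/L)|^\lambda\,\Phi$, where $\Phi$ is a Laurent polynomial in $z_j=e^{{\rm i}ax_j}$. We group the monomials by their ordered exponents $\kappa_1\le\dots\le\kappa_N$. The MSM is triangular in these groups. The diagonal block of a group is the scalar $\sum_ip_i^2/2$ [7, 14], with rapidities

$$
p_i=a\Big[\kappa_i+\lambda\Big(i-\frac{N+1}2\Big)\Big].\tag{3.3}
$$

The coefficient of $z^\kappa$ lies in $V=\bigotimes_kW_{n_k}$, where $n_k$ is the occupation number of the level $\kappa_i=k$.

On $\Phi$ the current acts as

$$
a\sum_i\theta_i\Big[z_i\frac{\partial}{\partial z_i}+\frac\lambda2\sum_{j\ne i}\frac{z_i+z_j}{z_i-z_j}(1-M_{ij})\Big].
$$

The $j$-th term of the inner sum sends $z^\kappa$ to ${\rm sgn}(\kappa_i-\kappa_j)(1+M_{ij})z^\kappa$ plus lower monomials. Hence the current is also triangular, with diagonal block

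$$
a\sum_i\theta_i\kappa_i+\frac{a\lambda}2\sum_{i>j}(\theta_i-\theta_j)(1-P_{ij}).\tag{3.4}
$$

Pairs in the same level do not contribute to (3.4), since $P_{ij}=1$ for them. We obtain

$$
\Xi=\sum_{\kappa}e^{-\sum_ip_i^2/2T}\,{\rm Tr}_V\,e^{\mathcal K_V(h)/T},\qquad
\mathcal K_V(h)=\sum_i(\theta_ip_i+h_i)-\frac{a\lambda}2\sum_{i>j}(\theta_i-\theta_j)P_{ij}.\tag{3.5}
$$

This is the effective spin chain of refs. [8, 9].

The operator $\mathcal K_V$ is not Hermitian in the tensor product metric. However, $V$ is a quotient of two finite-dimensional invariant subspaces of the physical Hilbert space, and we always give it the induced metric. In this metric $\mathcal K_V(h)$ and $S_\mu=\sum_i(e_\mu)_i$ are Hermitian. A common shift $c$ of the rapidities only changes $h$ into $h+c\theta$, so it preserves this property. The generators that change a boson into a fermion have norm at most $\sqrt N$, because the anticommutator of each with its adjoint is a particle number.

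Now append a bounded number $n$ of particles, with rapidities $q+O(a)$, to a state with $N=O(1/a)$. We give $V\otimes W_n$ the product of the two metrics. For any $m\in\mathfrak h$, equation (3.5) gives on this space

$$
\mathcal K=\mathcal K_V(h)+\hat A+\sum_\mu(aS_\mu-m_\mu)Y_\mu+O(\sqrt a),\tag{3.6}
$$

$$
A=\theta q+h-\frac\lambda2[\theta,m],\qquad Y_\mu=-\frac\lambda2\widehat{[\theta,e_\mu]}.
$$

The remainder is bounded in operator norm and includes the boson-fermion exchanges.

In the fermionic block, the sign in $P_{ij}$ reverses the commutators. This replaces that block of $A$ and of $\rho$ by its adjoint. It changes neither the real eigenvalues nor the real parts used below, so we do not show it in the notation.

## 4. Equivalence to an Ideal Gas with Dressed Field

For $\tilde h\in\mathfrak h$ consider the equation

$$
\frac{dB_t}{dt}=-\frac\lambda2\big[\theta,\rho(t,\theta t+B_t)\big],\qquad B_{-\infty}=\tilde h.\tag{4.1}
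$$

Put $h_t=B_t^{\rm h}$ and $m_t=\int^t\rho^{\rm h}\,dt'$, so that $B_t=h_t-\frac\lambda2[\theta,m_t]$. In this section we prove the following statements for all $\lambda>0$, $T>0$ and $\theta\in\mathfrak h$.

**(i)** Equation (4.1) has exactly one solution on the whole line. The eigenvalues of $\theta p+B_t$ do not depend on $t$. The map $\tilde h\mapsto h_\infty$ is a bijection of $\mathfrak h$.

**(ii)** For the field $h=h_\infty$,

$$
\lim_{L\to\infty}\frac\Omega L=-\frac1{2\pi}\Big[\int_{-\infty}^\infty\varphi(p,\theta p+\tilde h)\,dp+\mathcal U\Big],\qquad \mathcal U=\int_{-\infty}^\infty m_t\cdot\dot h_t\,dt.\tag{4.2}
$$

**(iii)** The limit is continuously differentiable in $T$ and $h$. The spin density $\langle S_\mu\rangle/L$ tends to $e_\mu\cdot m_\infty/2\pi$. The entropy density tends to $\int s\,dp/2\pi$, where $s$ is (2.3) with $y_\alpha(p)$ the eigenvalues of $\theta p+\tilde h$.

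Thus the system is an ideal FES gas with the parameters (2.1), whose bands are those of a free particle in the dressed field $\tilde h$. The term $\mathcal U$ corrects the energy and does not enter the entropy.

### A. Truncated problem

Fix $R$ and an integer $n_0\ge1$. We keep only $n\le n_0$ in (2.4) and start (4.1) at $t=-R$. We use two truncations, which differ in the last length:

$$
(-):\ \ell_{n_0}=1+\lambda n_0,\qquad\qquad(+):\ \ell_{n_0}=\lambda n_0.
$$

The three properties of section 2 hold for both. We choose the unit of length so that $T=1$. Constants $C$ may depend on $R$, $n_0$, $\lambda$ and $\theta$, but not on $L$ or $h$.

Appendix A shows that $\tilde h\mapsto h_t$ is a diffeomorphism for each $|t|\le R$. We define $u$ by $u(t,h_t)=\int_{-R}^t(\varphi+m\cdot\dot h)\,dt'$. It satisfies

$$
\partial_tu=\varphi(t,A),\qquad A=\theta t+h-\frac\lambda2[\theta,m],\qquad m=\nabla_hu,\tag{4.3}
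$$

and along the solutions of (4.1) we have

$$
\nabla_hu(t,h_t)=m_t,\qquad \dot h_t=-{\rm Re}\,\partial\varphi/\partial m.\tag{4.4}
$$

Appendix A also shows that $\nabla_hu$, all second derivatives of $u$, $\dot h_t$ and $\ddot h_t$ are bounded by $C$. Moreover $A=U\tilde AU^{-1}$, where $\tilde A=\theta t+\tilde h$ is Hermitian and $\|U^{\pm1}\|\le C$.

We build states by laying intervals on the rapidity axis, starting from $-R$. A sequence $\omega=(n_1,\dots,n_k)$ with $n_j\le n_0$ ends at $q_\omega=-R+a\sum_j\ell_{n_j}$, and we admit it if $q_\omega\le R$. An interval that starts at $q$ carries $n$ particles with rapidities $q+a/2+a\lambda(j-\frac12)$, $j=1,\dots,n$.

In case $(-)$, each interval is one level. In case $(+)$, an interval with $n=n_0$ belongs to the same level as the next one, so that every occupation number can be represented. In both cases the rapidities are those of (3.3) up to a common shift.

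Let $V_\omega$ and $\mathcal K_\omega$ be the corresponding space and operator, and put

$$
Z_\omega(h)=e^{-\sum_ip_i^2/2}\,{\rm Tr}\,e^{\mathcal K_\omega(h)},\qquad f_\omega(h)=Z_\omega(h)\,e^{-u(q_\omega,h)/a}.
$$

By (3.4), the space $V_{\omega n}$ of the extended sequence is an invariant subspace of $V_\omega\otimes W_n$. In case $(-)$ the two spaces coincide.

We need one trace inequality, proved in Appendix B. Let $\mathcal K$ and $S_\mu$ be Hermitian on $V$, and let $H$ be Hermitian on $W_n$. Let $Y_\mu$ be operators on $W_n$ with norm at most $b$, and let $\mathcal R$ be arbitrary. If $r>0$ and $\eta=Dba/r\le1/2$, the trace norm satisfies

$$
\Big\|e^{\mathcal K+H+\sum_\mu(aS_\mu-m_\mu)Y_\mu+\mathcal R}\Big\|_1\le e^{\|\mathcal R\|}\,{\rm Tr}\,e^{\mathcal K}\;{\rm tr}\,e^{H}\,(\Gamma\dim W_n)^\eta,\tag{4.5}
$$

$$
\Gamma=\sum_xe^{-m\cdot x/a}\,\frac{{\rm Tr}\,e^{\mathcal K+x\cdot S}}{{\rm Tr}\,e^{\mathcal K}}.
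$$

Here and below, $x$ runs over the $2D$ points $\pm re_\mu$.

We apply (4.5) to (3.6) with $q=q_\omega$ and $m=\nabla_hu(q,h)$. First we conjugate by $U$ on $W_n$. Then $\hat A$ becomes a Hermitian operator $H$ with ${\rm tr}\,e^H=\chi_n(A)$, while the $Y_\mu$ stay bounded. The bound on the second derivatives of $u$ gives

$$
\Gamma\le e^{Cr^2/a}\sum_xf_\omega(h+x)/f_\omega(h).\tag{4.6}
$$

### B. Upper bound

The trace of an operator over an invariant subspace is at most its trace norm. Also, $u(q+a\ell_n,h)=u(q,h)+a\ell_n\varphi+O(a^2)$. We take $r=\sqrt a$, so that $\eta=C\sqrt a$. Equations (4.5) and (4.6) then give

$$
f_{\omega n}(h)\le e^{C\sqrt a}\,\pi_n\,f_\omega(h)^{1-\eta}\Big(\sum_xf_\omega(h+x)\Big)^\eta.
$$

We sum over $n$ using (2.4), and then over the sequences of $k$ intervals using Hölder's inequality. It follows that $\sup_h\sum_\omega f_\omega(h)$ grows by at most a factor $e^{C\sqrt a}$ when $k$ increases by one.

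This supremum equals 1 for $k=0$, and $k\le C/a$. Therefore, for both truncations and all $h$,

$$
\sum_\omega f_\omega(h)\le e^{C/\sqrt a}.\tag{4.7}
$$

Since $\partial_tu>0$, we obtain

$$
a\ln\sum_\omega Z_\omega(h)\le u(R,h)+C\sqrt a.\tag{4.8}
$$

### C. Lower bound

We use the truncation $(-)$ and the solution of (4.1) with $h_R=h$. We abbreviate $f_\omega=f_\omega(h_{q_\omega})$. Call $\omega$ complete if $q_\omega>R-a\ell_{n_0}$.

Start from the empty sequence. In each round, replace every incomplete sequence by all its extensions by one interval. Let $F_k$ be the sum of $f_\omega$ after $k$ rounds, so that $F_0=1$.

The end point $q_\omega$ takes at most $C/a^2$ values. Hence (4.7) gives a constant $C_1$ such that, for every $r\ge0$,

$$
\sum_\omega\sum_xf_\omega(h_{q_\omega}+x)\le e^{(C_1-1)/\sqrt a}.\tag{4.9}
$$

Define the deficit

$$
\zeta_k=C_1\sqrt a-a\ln F_k.
$$

By (4.9) with $r=0$, we have $\zeta_k\ge\sqrt a$. Suppose that $\zeta=\zeta_k$ is small, and take $r=\sqrt\zeta$.

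With the weights $f_\omega/F_k$, the mean of $\sum_xf_\omega(h_{q_\omega}+x)/f_\omega$ is at most $e^{\zeta/a}$. This ratio therefore exceeds $e^{2\zeta/a}$ only on a set of weight at most $e^{-1/\sqrt a}$. For every other $\omega$, equation (4.6) gives $\Gamma\le e^{C\zeta/a}$.

Consider such an $\omega$, and suppose it is incomplete. When we append $n$ particles, the field moves from $h_q$ to $h_q+a\ell_n\dot h_q+O(a^2)$. By (3.6), the new operator is similar to $\mathcal K_\omega+H+\ell_nm\cdot\dot h+\mathcal Y$, with

$$
\mathcal Y=\sum_\mu(aS_\mu-m_\mu)(Y_\mu+\ell_n\dot h_\mu)+O(\sqrt a).
$$

Introduce the entire function

$$
\Phi_n(z)=\frac{{\rm Tr}\,e^{\mathcal K_\omega+H+z\mathcal Y}}{{\rm Tr}\,e^{\mathcal K_\omega}\,\chi_n(A)}.
$$

In the same step $u/a$ increases by $\ell_n(\varphi+m\cdot\dot h)+O(a)$. Hence

$$
f_{\omega n}=f_\omega\,\pi_n\,\Phi_n(1)\,e^{O(a)}.\tag{4.10}
$$

On the circle $|z|=\zeta^{-1/2}$ we apply (4.5), with $b=C|z|$ and $\eta=Ca/\zeta\le C\sqrt a$. Since $\Gamma^\eta\le C$, we obtain $|\Phi_n(z)|\le C$. Cauchy's estimate then gives

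$$
\Phi_n(1)=1+\Phi_n'(0)+O(\zeta).\tag{4.11}
$$

At $z=0$ the old and new particles are decoupled, so that

$$
\Phi_n'(0)=\sum_\mu\langle aS_\mu-m_\mu\rangle\big(\langle Y_\mu\rangle_n+\ell_n\dot h_\mu\big)+O(\sqrt a).
$$

The first factor in each term is real and independent of $n$. By (2.5) and (4.4),

$$
{\rm Re}\sum_n\pi_n\big(\langle Y_\mu\rangle_n+\ell_n\dot h_\mu\big)=\Big(\sum_n\pi_n\ell_n\Big)\Big({\rm Re}\frac{\partial\varphi}{\partial m_\mu}+\dot h_\mu\Big)=0.
$$

Since $\Phi_n(1)$ is real, equations (4.10) and (4.11) give $\sum_nf_{\omega n}\ge(1-C\zeta)f_\omega$. Consequently $F_{k+1}\ge(1-C\zeta_k)F_k$, and so

$$
\zeta_{k+1}\le(1+Ca)\zeta_k.
$$

All sequences are complete after at most $2R/a+1$ rounds, and $\zeta_0=C_1\sqrt a$. Thus $\zeta_k\le C\sqrt a$ throughout, which justifies the assumption that $\zeta$ is small. A complete sequence has $q_\omega=R+O(a)$ and $h_{q_\omega}=h+O(a)$. We conclude that

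$$
a\ln\sum_{\omega\ {\rm complete}}Z_\omega(h)\ge u(R,h)-C\sqrt a.\tag{4.12}
$$

In Appendix C we compare the sums in (4.8) and (4.12) with $\Xi$ and remove the cutoffs. This completes the proof of (i)–(iii).

## 5. Explicit Cases and the Zero Temperature Limit

### A. Commuting sources

If $[\theta,h]=0$, then $B_t=h$ solves (4.1), so that $\tilde h=h$ and $\mathcal U=0$. The system is the ideal FES gas with

$$
\epsilon_\alpha(p)=p^2/2-\theta_\alpha p-h_\alpha,
$$

in which each component has its own drift velocity. Setting $\theta=0$ gives the equivalence found in ref. [4].

### B. Spin 1/2 in a transverse field

Take two bosonic or two fermionic components, with $\theta=v\sigma^z$, $v>0$, and $h=\mu+h_z\sigma^z+h_\perp\sigma^x$. We try $\tilde h=\mu+h_z\sigma^z+\Delta\sigma^x$. The dressed bands are

$$
\epsilon_\pm(p)=\frac{p^2}2-\mu\mp E(p),\qquad E(p)=\sqrt{(vp+h_z)^2+\Delta^2}.\tag{5.1}
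$$

The traceless part of $\rho$ is $(\rho_+-\rho_-)/2E$ times that of $\theta p+B_p$. Hence (4.1) leaves the diagonal of $B$ fixed and gives

$$
B_{12}=\Delta e^{-\gamma_t},\qquad B_{21}=\Delta e^{\gamma_t},\qquad \dot\gamma_t=\frac{\lambda v(\rho_+-\rho_-)}{2E}.
$$

Taking the Hermitian part at $t=\infty$, we obtain the gap equation

$$
h_\perp=\Delta\cosh\gamma,\qquad \gamma=\frac{\lambda v}2\int_{-\infty}^\infty\frac{\rho_+(p)-\rho_-(p)}{E(p)}\,dp.\tag{5.2}
$$

Here $\rho_\pm$ are the FES distributions for the bands (5.1). By (i), the solution $\Delta$ is unique.

The anti-Hermitian part gives $(m_t)_{12}=\Delta\sinh\gamma_t/\lambda v$. Therefore, in the thermodynamic limit,

$$
\mathcal U=\frac{\Delta^2}{\lambda v}(\sinh\gamma\cosh\gamma-\gamma),\qquad
\frac1L\Big\langle\sum_i\sigma_i^x\Big\rangle=\frac{\Delta\sinh\gamma}{\pi\lambda v}.\tag{5.3}
$$

Now consider fermions with $\mu=h_z=0$, and let $T\to0$ at fixed $\Delta>0$. Equation (2.4) gives $\varphi=\max\{0,-\epsilon_+\}/(1+\lambda)$. Thus $\rho_-=0$, and $\rho_+=1/(1+\lambda)$ for $|p|<p_{\rm F}$, where $p_{\rm F}^2/2=E(p_{\rm F})$. Equation (5.2) becomes

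$$
h_\perp=\Delta\cosh\Big[\frac\lambda{1+\lambda}\,{\rm arsinh}\frac{vp_{\rm F}}\Delta\Big].\tag{5.4}
$$

As $\Delta\to0$ we have $p_{\rm F}\to2v$, and hence

$$
\Delta\simeq4v^2\Big(\frac{h_\perp}{2v^2}\Big)^{1+\lambda}.\tag{5.5}
$$

Power laws of this kind are known for other interactions from renormalization group arguments [10]. Here the exponent, the amplitude and the crossover (5.4) are exact.

## 6. Discussion

We have extended the FES description of the MSM to sources for both sets of generators of its Yangian, the spins and the spin currents. The statistical parameters depend only on $\lambda$. All effects of noncommutativity are contained in the map from $h$ to $\tilde h$ and in the term $\mathcal U$.

In (3.5) the exchange part of the current is an interaction of infinite range and extensive size, so it could have produced a first-order transition. Statement (iii) excludes this at every $T>0$. The reason is exclusion itself: the bound $\lambda\sum_\alpha\rho_\alpha<1$ makes the kernel in Appendix A nonnegative, and this keeps the susceptibility finite.

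The result has two limits. First, the spin-orbit coupling acts on the full current (3.2), and our method does not cover a coupling to its kinetic part alone. Second, we have not treated sources for higher elements of the Yangian, or the lattice models obtained as $\lambda\to\infty$.

## Appendix A

Here we prove the properties of $u$ stated in section 4 A, for either truncation.

**Regularity of $\varphi$.** Suppose that $|p|\le R$, that $A$ has real eigenvalues, and that $|A^{\rm a}|\le C$. In a Schur basis, $A$ is a real diagonal matrix plus a matrix of norm $\sqrt2|A^{\rm a}|$. Hence each derivative of $\chi_n$ is bounded by $C\chi_n(A)$ in a ball of fixed radius around $A$.

We also have $\sum_n\pi_n\ell_n\ge\min_n\ell_n>0$. By the implicit function theorem, $\varphi$ is holomorphic in a ball of fixed radius around $(p,A)$. Its derivatives there are bounded independently of $A^{\rm h}$.

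**Conservation of the spectrum.** Write $A_s(z)=\theta z+B_s$, $\tilde A(z)=\theta z+\tilde h$ and $\rho_s=\rho(s,A_s(s))$. Suppose the solution exists on $I=[-R,t]$. For $z\notin I$ define $G_s(z)$ by

$$
\frac{dG_s}{ds}=\frac\lambda2\,\frac{\rho_s}{z-s}\,G_s,\qquad G_{-R}=1.
$$

Since $\rho_s$ commutes with $A_s(s)$, we have $[A_s(z),\rho_s]=(z-s)[\theta,\rho_s]$. Equation (4.1) then gives $A_s(z)=G_s\tilde A(z)G_s^{-1}$. The characteristic polynomial of $A_s(z)$ is therefore conserved, and $A_s(p)$ has real eigenvalues for real $p$. Conservation of ${\rm tr}\,B_s^2$ gives

$$
|h_s|^2=|\tilde h|^2+|B_s^{\rm a}|^2.\tag{A.1}
$$

**Boundary values.** Let $p\in I$, $I_p=I\cap[p-1,p+1]$ and $\tilde\rho(z)=\rho(z,\tilde A(z))$. For $z$ near $p$ write

$$
G_s(z)=U_s(z)\exp\Big[\frac\lambda2\tilde\rho(z)\int_{I_p\cap[-R,s]}\frac{ds'}{z-s'}\Big].
$$

Then $A_s(z)=U_s\tilde A(z)U_s^{-1}$, and

$$
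\frac{dU_s}{ds}=\frac\lambda2\,\frac{\rho(s,A_s(s))-1_{I_p}(s)\,\rho(z,A_s(z))}{z-s}\,U_s.\tag{A.2}
$$

The coefficient in (A.2) is holomorphic and bounded for $z$ in a disc around $p$. So $U=U_t$ is holomorphic in this disc, and $U^{\pm1}$ is bounded in terms of $\max_s|B_s^{\rm a}|$.

Now set

$$
Q(z)=G_t(z)G_t(\bar z)^\dagger=1+\lambda m_t/z+O(z^{-2}).
$$

Its boundary values at $p\pm{\rm i}0$ are

$$
Q_\pm=Ue^{\lambda(\tau\mp{\rm i}\pi)\tilde\rho}\,U^\dagger,\qquad \tau(p)={\rm P}\!\!\int_{I_p}\frac{ds}{p-s}.\tag{A.3}
$$

The function $\tau$ vanishes unless $p$ is within distance 1 of the nearer end $p_0$ of $I$. In that case $e^{|\tau|}\le|p-p_0|^{-1}$.

Let $\delta$ denote a variation of $\tilde h$. Because $0\le\lambda\rho_\alpha<1$, the factorization of $G$ at $p_0$ shows that $Q$ and $\delta Q\,Q^{-1}$ are $O(|z-p_0|^{-c})$ for some $c<1$. Cauchy's formula therefore expresses $Q-1$ and $\delta Q\,Q^{-1}$ through their jumps across $I$.

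**Global existence.** Applied to $Q$, Cauchy's formula gives

$$
m_t=\frac1{\pi\lambda}\int_IUe^{\lambda\tau\tilde\rho}\sin(\pi\lambda\tilde\rho)\,U^\dagger\,dp\ \ge0.\tag{A.4}
$$

Also, ${\rm tr}\,m_t=\int_I\sum_\alpha\rho_\alpha\,dp\le2R/\lambda$. Thus $m_t$ and $B_t^{\rm a}$ are bounded independently of $\tilde h$. The solution exists up to $t=R$, and the bounds on $\rho$, $U^{\pm1}$, $\dot h$ and $\ddot h$ are uniform in $\tilde h$.

**Bound on the susceptibility.** By (A.3), $Q_+=Q_-\Theta$ with

$$
\Theta=\exp\big[-2\pi{\rm i}\lambda\,\rho(p,\theta p+B_t^\dagger)\big].
$$

The jump of $\delta Q\,Q^{-1}$ is $Q_-\,\delta\Theta\,Q_+^{-1}$, and its behaviour at infinity is $\lambda\,\delta m_t/z$. Hence

$$
\delta m_t=-\frac1{2\pi{\rm i}\lambda}\int_IQ_-\,\delta\Theta\,Q_+^{-1}\,dp.
$$

We compute $\delta\Theta$ by first-order perturbation theory, in an orthonormal basis where $\tilde A(p)={\rm diag}(y_\alpha)$. The result is

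$$
\delta m_t=\Pi(\delta B_t^\dagger),\qquad \Pi(X)=\int_IU\,k\big(U^\dagger X(U^\dagger)^{-1}\big)\,U^{-1}\,dp,\tag{A.5}
$$

where the linear map $k$ acts on a matrix $X$ as

$$
k(X)_{\alpha\alpha}=\sum_\beta\frac{\partial^2\varphi}{\partial y_\alpha\partial y_\beta}X_{\beta\beta},\qquad
k(X)_{\alpha\beta}=e^{\lambda\tau(\rho_\alpha-\rho_\beta)}\,\frac{\sin\pi\lambda(\rho_\alpha-\rho_\beta)}{\pi\lambda(y_\alpha-y_\beta)}\,X_{\alpha\beta}\quad(\alpha\ne\beta).
$$

At equal eigenvalues the limit is understood.

The function $\varphi$ is convex and symmetric in each block, and $\xi=\lambda|\rho_\alpha-\rho_\beta|<1$. Hence $k$ is nonnegative for the scalar product ${\rm tr}\,X^\dagger X'$. With $X_U=U^\dagger X(U^\dagger)^{-1}$ we have

$$
{\rm tr}\,X^\dagger\Pi(X)=\int_I{\rm tr}\,X_U^\dagger\,k(X_U)\,dp,
$$

so $\Pi$ is nonnegative as well.

The off-diagonal coefficient of $k$ is at most $C(1-\xi)e^{\xi|\tau|}$, and $\xi(p)$ is Lipschitz. Near an end, the coefficient is therefore bounded by

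$$
C\big(1-\xi(p_0)+|p-p_0|\big)\,|p-p_0|^{-\xi(p_0)},
$$

whose integral is bounded uniformly in $\xi(p_0)<1$. Thus $\|\Pi\|\le C$. Using $\Pi^2\le\|\Pi\|\,\Pi$ and ${\rm tr}\,[\theta,\delta m]\,\delta m=0$, we obtain

$$
|\delta m_t|^2\le C\,{\rm tr}\,\delta B_t\,\delta m_t=C\,\delta h_t\cdot\delta m_t,\qquad\text{so that}\quad|\delta m_t|\le C|\delta h_t|.\tag{A.6}
$$

**Construction of $u$.** If $\delta h_t=0$, then (A.6) gives $\delta B_t=0$, and the linearization of (4.1) gives $\delta\tilde h=0$. So $\tilde h\mapsto h_t$ is a local diffeomorphism. It is proper by (A.1), and hence a diffeomorphism of $\mathfrak h$.

Let $\mathsf H(t,h,m)={\rm Re}\,\varphi(t,\theta t+h-\frac\lambda2[\theta,m])$. Its gradients are

$$
\partial_h\mathsf H=\rho^{\rm h},\qquad \partial_m\mathsf H=\frac\lambda2[\theta,\rho^{\rm a}].
$$

Thus (4.1) is the characteristic system $\dot h=-\partial_m\mathsf H$, $\dot m=\partial_h\mathsf H$ of the equation $\partial_tu=\mathsf H$ with $u(-R,h)=0$. The method of characteristics gives (4.3) and (4.4). Equation (A.6) bounds $\nabla_h^2u$. Differentiating (4.3) then bounds the other second derivatives.

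## Appendix B

Here we prove (4.5). We use the inequality $\|e^X\|_1\le{\rm Tr}\,e^{X^{\rm h}}$, valid for every matrix $X$ (ref. [15], Theorem IX.3.1), and the convexity of $\ln{\rm Tr}\,e^X$ on Hermitian matrices.

The term $\mathcal R$ contributes at most a factor $e^{\|\mathcal R\|}$. The rest of the Hermitian part is the convex combination

$$
(1-\eta)\Big[\mathcal K+\frac{H}{1-\eta}\Big]+\frac\eta D\sum_\mu\Big[\mathcal K+\frac D\eta(aS_\mu-m_\mu)Y_\mu^{\rm h}\Big].
$$

The first bracket contributes

$$
\big({\rm Tr}\,e^{\mathcal K}\big)^{1-\eta}\big({\rm tr}\,e^{H/(1-\eta)}\big)^{1-\eta}\le\big({\rm Tr}\,e^{\mathcal K}\big)^{1-\eta}\,{\rm tr}\,e^H.
$$

In the $\mu$-th bracket we diagonalize $Y_\mu^{\rm h}$. The trace of its exponential is then a sum of $\dim W_n$ terms $e^{-m\cdot x/a}\,{\rm Tr}\,e^{\mathcal K+x\cdot S}$, with $x$ on the segment between $-re_\mu$ and $re_\mu$. Each term is convex in $x$, and is therefore at most $\Gamma\,{\rm Tr}\,e^{\mathcal K}$. Multiplying the contributions gives (4.5).

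## Appendix C

Here we remove the cutoffs. We write $u_\pm(h)$ for $u(R,h)$ in the two truncations.

**Comparison with $\Xi$.** In a state (3.3), assign to level $k$ an interval of length $a(1+\lambda n_k)$, centred on its rapidities. These intervals tile the line. For a state inside $[-R,R]$, a common shift of the rapidities by at most $a$ changes the weight by a bounded factor.

After such a shift, which may be chosen to depend only on $N$, distinct complete sequences are distinct states of the model. All weights are positive. Hence (4.12) gives

$$
\liminf_{L\to\infty}a\ln\Xi\ge u_-(h).\tag{C.1}
$$

For the converse, split any state into a lower and an upper group of levels. The term of (3.5) that couples the groups is a multiple of $[\sum_i\theta_i,\sum_{i,j}P_{ij}]$, with $i$ in the upper group and $j$ in the lower. This is anti-Hermitian in the product of the two metrics. By the first inequality of Appendix B, the weight of the state is at most the product of the weights of the groups.

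In this way we split off, one by one, all levels whose intervals are not contained in $[-R,R]$. Suppose such an interval reaches out to distance $q>R$ from the origin. The mean of $p_i^2$ over its $n$ particles is at least $q^2/4-O(aq)$. Its weight is therefore at most $e^{-nq^2/10}$ when $R$ is large, for fixed $\theta$ and $h$.

The $j$-th such level on either side, counted from $j=0$, has $q\ge R+aj$. The sum over all their occupation numbers is thus at most

$$
\prod_{j\ge0}\big(1-e^{-(R+aj)^2/10}\big)^{-2}=\exp\big[O(e^{-R^2/10})/a\big].
$$

The remaining levels become a sequence of type $(+)$ after we add empty intervals on the left and shift by at most $a$. This sequence and the outer occupation numbers determine the state up to $C/a$ choices. If a single level covers the whole window, there are $O(1+\lambda n)$ choices instead, and this factor is absorbed in the weight of that level. Hence (4.8) gives

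$$
\limsup_{L\to\infty}a\ln\Xi\le u_+(h)+O(e^{-R^2/10}).\tag{C.2}
$$

**The limit $n_0=R\to\infty$.** Let $\tilde h$ stay in a bounded set, and $T$ in a compact subset of $(0,\infty)$. The series (2.4) converges geometrically near its root. Hence both truncations of $\varphi$ converge to $\varphi$ with all derivatives, locally uniformly near matrices with real eigenvalues. For bounded $B$ and large $|p|$, equation (2.4) also shows that $\rho(p,\theta p+B)$ and its derivatives are $O(e^{-p^2/4T})$, uniformly in $n_0$.

The trace ${\rm tr}\,m_t=\int\sum_\alpha\rho_\alpha\,dp$ is computed from the eigenvalues of $\theta p+\tilde h$, so it is bounded uniformly in the cutoffs. By (A.4) and (A.1), $B_t$ stays in a fixed compact set. Gronwall's inequality now shows that the truncated solutions converge, locally uniformly in $\tilde h$ and $T$, to a solution of (4.1). It also gives uniqueness, both forward from $-\infty$ and backward from $+\infty$. With the Gaussian bound, the estimates of $U^{\pm1}$ from (A.2) and of $\|\Pi\|$ are independent of the cutoffs. So is the constant in (A.6).

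For a given $h$, the truncated problems have solutions with $|\tilde h|\le|h|$, by (A.1). A convergent subsequence shows that $\tilde h\mapsto h_\infty$ is onto.

Suppose next that two values of $\tilde h$ give the same $h_\infty$. The uniform bound (A.6) shows that they give the same $m_\infty$, and hence the same $B_\infty$. By backward uniqueness they are equal. This proves (i).

It follows that $u_\pm(h)$ both converge to the bracket in (4.2). Together with (C.1) and (C.2), this proves (ii).

Finally, $\nabla_hu_\pm=m_R$. Differentiating (4.3) with respect to $T$ and integrating along a characteristic gives

$$
\partial_Tu_\pm=\int_{-R}^R\partial_T\varphi\,dp,
$$

where the derivative on the right is taken at fixed $\tilde h$. Both derivatives of $u_\pm$ converge locally uniformly, so the limit is continuously differentiable. Since $-\Omega/L$ is convex in $T$ and in $h$, its derivatives converge to those of the limit. With (2.3), this proves (iii).
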